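\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hth}{\widehat\theta}

\title{Catoni-style trimming\\ for heavy-tailed mean testing and U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testing whether a random vector has mean zero is easier than estimating its mean. For $\mathcal N(\mu,I_d)$ data and error probability $\delta$, a test succeeds once $n|\mu|^2$ exceeds a multiple of $\sqrt{d\log(1/\delta)}+\log(1/\delta)$. We show that this rate survives when nothing beyond the covariance is bounded, for all $n\gtrsim\log(1/\delta)$ and in any Hilbert space. Median-of-means and sub-Gaussian mean estimators miss it by a factor as large as $d^{1/4}$. The result follows from a general theorem: the mean of every square-integrable symmetric kernel of order two can be estimated with the deviations of the limiting Gaussian chaos. The estimator runs in polynomial time and needs no moment bounds as input. The proof applies a vector Catoni supermartingale twice, with the first application supplying the predictable variance bound required by the second. We also obtain confidence sequences and matching minimax lower bounds.
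\end{abstract}

\section{Introduction}\label{sec:intro}

We study signal detection under heavy tails. In the basic example, $Z_1,\dots,Z_n$ are i.i.d.\ random vectors with mean $\mu$ and covariance $\Sigma$, and we must decide between
\begin{equation}\label{eq:test}
H_0:\ \mu=0\qquad\text{and}\qquad H_1:\ |\mu|\ge\rho,
\end{equation}
with both error probabilities at most $\delta$. Write $L=\log(1/\delta)$. For Gaussian data, the smallest feasible separation is of order
\begin{equation}\label{eq:gausstest}
\rho^2\asymp\frac{\|\Sigma\|_{\HS}\sqrt L+\|\Sigma\|L}{n},
\end{equation}
where $\|\cdot\|_{\HS}$ and $\|\cdot\|$ are the Hilbert--Schmidt and operator norms; see \cite{IS03,LLM12} for the classical theory. The usual test statistic averages $\ip{Z_i}{Z_j}$ over pairs $i\ne j$.

This is one instance of a U-statistic, the average of a symmetric kernel $h(Z_i,Z_j)$ over pairs. Let $\sigma$ be the standard deviation of the linear part of $h$, and let $\tau$ and $\lambda$ be the Hilbert--Schmidt and operator norms of its degenerate part. If each part is replaced by its Gaussian limit, the deviation at level $\delta$ has the Hanson--Wright form
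\begin{equation}\label{eq:hw}
\sigma\sqrt{\frac Ln}+\frac{\tau\sqrt L}{n}+\frac{\lambda L}{n}.
\end{equation}
Only second moments appear in \eqref{eq:gausstest} and \eqref{eq:hw}. Can these rates be attained at finite $n$ when only second moments exist?

For estimating a mean, the analogous question has a positive answer, due to Catoni \cite{Cat12} on the line and to Lugosi and Mendelson \cite{LM19} in $\R^d$. Those results are still being refined, both in their constants \cite{GHP24,vPZ26,Rub26} and in the choice of norm \cite{ACHLZ26}. However, the squared error of estimating the vector $\mu$ is of order $(\Tr\Sigma+\|\Sigma\|L)/n$, which can be much larger than \eqref{eq:gausstest}.

Earlier work on U-statistics either assumes light tails or gives up the factor $\sqrt L$. The inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ00} contains the last two terms of \eqref{eq:hw}, along with two further terms that involve supremum norms of the kernel. Under finite variance, the median-of-means estimator of Joly and Lugosi \cite{JL16} has error $\tau L/n$ for degenerate kernels. Minsker and Wei \cite{MW20} apply Catoni's influence function to U-statistics and obtain errors of order $\sqrt{L/n}$. On the testing side, Blanchard and Fermanian \cite{BF23} treat Gaussian and bounded data, and raise the question of carrying sub-Gaussian estimation over to heavy-tailed testing. The robust mean tests of Canonne et al.\ \cite{CHLLN23} assume Gaussian inliers. To our knowledge, the best rate available under a covariance bound alone is the smaller of the median-of-means and plug-in rates in Table~\ref{tab:rates}.

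In this paper we answer the question affirmatively. Theorem~\ref{thm:main} gives a polynomial-time estimator with error at most a universal multiple of \eqref{eq:hw}, for every square-integrable symmetric kernel. Corollary~\ref{cor:test} and Proposition~\ref{prop:lower} then show that \eqref{eq:gausstest} is the minimax testing rate over all distributions with covariance at most $\Sigma$. For $\Sigma=I_d$ and $L=\sqrt d$, the required value of $n\rho^2$ drops from $d$ to $d^{3/4}$.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Method & Assumption & $n\rho^2$ for $\Sigma=I_d$ & Degenerate kernel\\
\midrule
U-statistic & Gaussian data & $\sqrt{dL}+L$ & --\\
U-statistic, Chebyshev & finite variance & $\sqrt{d/\delta}+1/\delta$ & $\tau/(n\sqrt\delta)$\\
Median-of-means \cite{JL16} & finite variance & $\sqrt d\,L$ & $\tau L/n$\\
Plug-in of \cite{LM19} & finite variance & $d+L$ & --\\
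This paper & finite variance & $\sqrt{dL}+L$ & $(\tau\sqrt L+\lambda L)/n$\\
\bottomrule
\end{tabular}
\caption{Squared separation for testing and error for estimation, up to constants.}
\label{tab:rates}
\end{table}

Our starting point is the Catoni supermartingale of Wang and Ramdas \cite{WR23}. They observed that the logarithm of a quadratic polynomial in the observation yields a nonnegative supermartingale under \emph{conditional} bounds on two moments, with coefficients that may depend on the past. A U-statistic has exactly this structure: once the first half of the sample is fixed, the kernel is a vector-valued function of the second half. The difficulty is that the conditional variance of this vector is itself heavy-tailed. We resolve it with a trimming lemma whose conclusion has the same form as its hypothesis, so that it can be applied to each half in turn.

\section{Problem set-up and notations}\label{sec:setup}

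Let $\{Z_t\}_{t\ge1}$ be adapted to a filtration $\{\cF_t\}_{t\ge0}$. We work under either one of the following assumptions. Each defines a kernel $h$, a target $\theta$, and three scales $\sigma,\tau,\lambda$.

\begin{assumption}[General kernel]\label{ass:iid}
The $Z_t$ are i.i.d.\ with law $P$ on a standard Borel space, and the filtration is the natural one. The kernel $h$ is symmetric and measurable, with $\E h(Z_1,Z_2)^2<\infty$. We set
\[
\theta=\E h(Z_1,Z_2),\qquad h_1(z)=\E h(z,Z_1)-\theta,\qquad h_2(z,z')=h(z,z')-\theta-h_1(z)-h_1(z').
\]
Here $\sigma^2=\E h_1(Z_1)^2$, $\tau^2=\E h_2(Z_1,Z_2)^2$, and $\lambda$ is the norm of the integral operator with kernel $h_2$ on $L^2(P)$.
\end{assumption}

\begin{assumption}[Martingale vectors]\label{ass:mart}
The $Z_t$ are square-integrable and take values in a separable Hilbert space. For a nonrandom $\mu$ and a nonrandom positive semidefinite Hilbert--Schmidt operator $\Sigma$,
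\[
\E[Z_t\mid\cF_{t-1}]=\mu,\qquad \E[\ip{u}{Z_t-\mu}^2\mid\cF_{t-1}]\le\ip{u}{\Sigma u}\quad\text{for all }t,u.
\]
Here $h(z,z')=\ip z{z'}$, $\theta=|\mu|^2$, $\sigma=|\Sigma^{1/2}\mu|$, $\tau=\|\Sigma\|_{\HS}$, and $\lambda=\|\Sigma\|$.
\end{assumption}

The two sets of definitions agree for i.i.d.\ vectors with covariance $\Sigma$. We observe $Z_1,\dots,Z_{2n}$ and form the $n\times n$ array
\[
A_{ij}=h(Z_i,Z_{n+j}).
\]
An integer $k$ with $1\le k\le n$ plays the role of $\log(1/\delta)$, and the target accuracy is
\[
\Delta(n,k)=\sigma\sqrt{\frac kn}+\frac{\tau\sqrt k}{n}+\frac{\lambda k}{n}.
\]

We write $|\cdot|$ for Euclidean and Hilbert norms, $[n]=\{1,\dots,n\}$, and $\#S$ for cardinality. The all-ones vector is $\one$, and $\one_S$ is the indicator of $S$. The symbol $\circ$ denotes the entrywise product. Squares and square roots of vectors are also taken entrywise. All proofs are in Appendix~\ref{sec:proofs}.

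\section{Review of two maximal tools}

The first tool bounds a nonnegative supermartingale at all times.

\begin{lemma}[Ville's inequality \cite{Vil39}]\label{lem:ville}
If $\{M_t\}$ is a nonnegative supermartingale with $M_0=1$, then $\Pr[\sup_tM_t\ge e^k]\le e^{-k}$.
\end{lemma}

The second turns a bound on one Gaussian mixture into a bound in all directions. Its use with Catoni's influence function is due to Catoni and Giulini \cite{CG17}; see \cite{CWR25} for time-uniform versions.

\begin{lemma}[Gaussian shift]\label{lem:shift}
Let $\gamma\sim\mathcal N(0,I_D)$, $v\in\R^D$, and let $F(v+\gamma)$ be integrable. Then
\[
\E F(v+\gamma)\le\log\E e^{F(\gamma)}+|v|^2/2 .
\]
\end{lemma}

This is Jensen's inequality applied to $\E e^{F(\gamma)}=\E e^{F(v+\gamma)-\ip v\gamma-|v|^2/2}$.

\section{Trimming via Catoni supermartingales}\label{sec:trim}

Let $V_1,\dots,V_n$ be adapted, square-integrable vectors in a separable Hilbert space, and put
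\[
m_i=\E[V_i\mid\cF_{i-1}],\qquad \Gamma_i=\E[V_i\otimes V_i\mid\cF_{i-1}].
\]
We use the influence function
\[
\phi(y)=\log(1+y+y^2).
\]
Its quadratic coefficient is twice Catoni's. This makes the even part of $\phi$ quadratic near zero, so that one supermartingale controls both first and second empirical moments.

\begin{lemma}[Vector Catoni supermartingale]\label{lem:cat}
For every fixed $u$, the following process is a nonnegative supermartingale:
\[
M_t(u)=\prod_{i=1}^t\exp\big(\phi(\ip u{V_i})-\ip u{m_i}-\ip u{\Gamma_iu}\big).
\]
\end{lemma}

For $S\subseteq[n]$, define a linear operator on $\R\times\R^n$ by
\[
L_S(a,x)=\sum_{i\in S}\Big(\frac a{\sqrt k}+x_i\Big)V_i .
\]
The coordinate $a$ measures the sum of the retained vectors. The coordinates $x$ measure how much that sum changes under reweighting.

\begin{lemma}[Trimming]\label{lem:trim}
Suppose that for a constant $s\ge0$ and all $i\le n$, almost surely,
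\begin{equation}\label{eq:hyp}
\|\Gamma_i\|\le s^2,\qquad \Tr\Gamma_i\le ks^2,\qquad |m_i|^2\le ks^2/n .
\end{equation}
Then, with probability at least $1-e^{-k}$, there is a set $S\subseteq[n]$ omitting at most $100k$ indices such that
\begin{equation}\label{eq:concl}
\|L_S\|\le36s\sqrt n,\qquad \|L_S\|_{\HS}\le36s\sqrt{nk}.
\end{equation}
\end{lemma}

For i.i.d.\ vectors, this is a relative of the stability theorems in \cite{DKP20,HLZ20}. We borrow their minimax argument, as well as the Gaussian rounding of Depersin and Lecu\'e \cite{DL22}. Two features of the present formulation matter below. The hypothesis is conditional, and the ratio of trace to operator norm allowed in \eqref{eq:hyp} is reproduced in \eqref{eq:concl}.

\section{Regular arrays by iterated trimming}

For $c\in\R^n$, define the norm
\[
|c|_k=\min_{a\in\R}\big(ka^2+|c-a\one|^2\big)^{1/2}.
\]
The indicator of a set that omits $O(k)$ indices has norm $O(\sqrt k)$.

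\begin{definition}
The array $A$ is \emph{$(b,\Lambda)$-regular about $\theta$} if there are sets $S,T\subseteq[n]$, each omitting at most $b$ indices, such that
\[
\big|c^\top(A-\theta\one\one^\top)c'\big|\le\Lambda\,|c|_k\,|c'|_k
\]
for all $c$ vanishing outside $S$ and all $c'$ vanishing outside $T$.
\end{definition}

In a regular array, deleting $O(k)$ further rows and columns from $S\times T$ leaves the average within $O(k\Lambda/n^2)$ of $\theta$. This is a bilinear form of resilience \cite{SCV18}.

\begin{proposition}\label{prop:regular}
Under Assumption~\ref{ass:iid} or~\ref{ass:mart}, with probability at least $1-2e^{-k}$, the array $A$ is $(100k,\Lambda)$-regular about $\theta$ with
\[
\Lambda=3888\,n^2\Delta(n,k)/k .
\]
\end{proposition}

Under Assumption~\ref{ass:iid}, the proof first trims the functions $h(Z_i,\cdot)-\theta$, viewed as vectors in $L^2(P)$. By \eqref{eq:concl}, the columns of the trimmed array then satisfy \eqref{eq:hyp} conditionally on the first half of the sample. A second trimming completes the argument. The sets $S$ and $T$ depend on the unknown law, so it remains to locate $\theta$ without them.

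\section{Estimation via spectral filtering}

We adapt the filtering method of robust statistics \cite{DKKLMS19}, which has been applied to Gram matrices of Gaussian data in \cite{CHLLN23}. Our array need not be symmetric or positive semidefinite, and it may have any unknown level $\theta$.

Set $b=101k$ and $K=10^4b$, and assume $n\ge K$. For weights $w\in[0,1]^n$, let $E_w:\R\times\R^n\to\R^n$ be the map
\[
E_w(a,x)=aw/\sqrt K+\sqrt w\circ x .
\]
Start from $w=w'=\one$. While the deficit $\sum_i(2-w_i-w'_i)$ is at most $32b$, repeat the following steps.
\begin{enumerate}
\item Compute
\[
t=\frac{w^\top Aw'}{(\one^\top w)(\one^\top w')},\qquad Q=E_w^\top(A-t\one\one^\top)E_{w'},\qquad \nu=\|Q\|.
\]
Record the pair $(t,\nu)$, and stop if $\nu=0$.
\item Take unit vectors $\xi=(a,x)$ and $\xi'=(a',x')$ with $Q\xi'=\nu\xi$ and $Q^\top\xi=\nu\xi'$.
\item Replace $(w,w')$ by $(w-\eta x^2,\ w'-\eta x'^2)$, where $\eta$ is the largest number that keeps all weights nonnegative.
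\end{enumerate}
The estimator $\hth$ is the recorded $t$ with the smallest $\nu$.

\begin{proposition}\label{prop:filter}
The procedure is well defined and records at most $32b+1$ pairs. If $A$ is $(b,\Lambda)$-regular about $\theta$, then $|\hth-\theta|\le3K\Lambda/n^2$.
\end{proposition}

Combining the two propositions gives the main result.

\begin{theorem}[Hanson--Wright deviations under finite variance]\label{thm:main}
There is a universal constant $C$ such that the following holds. Under Assumption~\ref{ass:iid} or~\ref{ass:mart}, for all integers $k\ge1$ and $n\ge Ck$,
\[
\Pr\left[\,|\hth-\theta|\le C\Big(\sigma\sqrt{\frac kn}+\frac{\tau\sqrt k}n+\frac{\lambda k}n\Big)\right]\ge1-2e^{-k}.
\]
The bound remains true if an adversary inspects the sample and replaces up to $k$ observations. The estimator depends only on $k$ and the data. It uses $n^2$ kernel evaluations and $O(k)$ singular value decompositions of $(n+1)\times(n+1)$ matrices.
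\end{theorem}

Since $\lambda\le\tau$, the bound is never of larger order than the median-of-means bound $\sigma\sqrt{k/n}+\tau k/n$. It improves the degenerate term by a factor of order $\min\{\sqrt k,\tau/\lambda\}$.

\section{Mean testing and confidence sequences}

Under $H_0$ we have $\sigma=0$, so only the degenerate terms remain. In this section, $C$ is the constant of Theorem~\ref{thm:main}.

\begin{corollary}[Gaussian testing rate]\label{cor:test}
Suppose Assumption~\ref{ass:mart} holds and that $\tau,\lambda$ are known, or are replaced by known upper bounds. Let $k=\lceil\log(2/\delta)\rceil$, $n\ge Ck$, and
\[
r^2(n,k)=\frac{\tau\sqrt k+\lambda k}{n}.
\]
The test that rejects $H_0$ when $\hth>Cr^2(n,k)$ has type~I error at most $\delta$. Its type~II error is at most $\delta$ whenever $|\mu|^2>(C^2+4C)\,r^2(n,k)$.
\end{corollary}

Stitching over geometric epochs, as in \cite{HRMS21,WR23}, gives an anytime-valid version. Fix $\alpha\in(0,1)$. For $j\ge0$, put $n_j=2^j$ and $k_j=\lceil\log(4(j+1)^2/\alpha)\rceil$. Call $j$ \emph{active} if $n_j\ge Ck_j$, and let $\hth_j$ be the corresponding estimator. For $2^{j+1}\le t<2^{j+2}$ with $j$ active, define
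\[
\mathrm{CI}_t=\big[\hth_j-C\Delta(n_j,k_j),\ \hth_j+C\Delta(n_j,k_j)\big].
\]
At all other times, let $\mathrm{CI}_t=\R$.

\begin{corollary}[Anytime validity]\label{cor:cs}
Let $\ell_t=\log(e/\alpha)+\log\log(et)$. There is a universal $C'$ with the following properties.
\begin{enumerate}
\item[(a)] Under either assumption, $\Pr[\forall t,\ \theta\in\mathrm{CI}_t]\ge1-\alpha$. The width of $\mathrm{CI}_t$ is at most $C'\Delta(t,\ell_t)$ whenever $t\ge C'\ell_t$.
\item[(b)] Under Assumption~\ref{ass:mart}, reject $H_0$ at time $2n_j$ for the first active $j$ with $\hth_j>Cr^2(n_j,k_j)$. This test has level $\alpha$. With probability at least $1-\alpha$, it has rejected by every time $t$ that satisfies
\[
t\ge C'\ell_t\qquad\text{and}\qquad t|\mu|^2\ge C'\big(\tau\sqrt{\ell_t}+\lambda\ell_t\big).
\]
\end{enumerate}
\end{corollary}

Computing the intervals in (a) requires upper bounds on $\sigma,\tau,\lambda$. For a degenerate kernel, the width is eventually of order $\lambda\log\log t/t$. The same order, with the same operator norm, appears in the law of the iterated logarithm for degenerate U-statistics \cite{Deh89}.

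\section{Lower bounds}

Each of the three terms in Theorem~\ref{thm:main} is needed already for Gaussian vectors. We include the standard argument to make the dependence on $\delta$ explicit.

\begin{proposition}[Gaussian lower bound]\label{prop:lower}
Let $\Sigma\ne0$ be a known covariance matrix on $\R^d$, let $\delta\le1/8$, and put $\ell=\log(1/(4\delta))$. Suppose we observe $N$ independent $\mathcal N(\mu,\Sigma)$ vectors.
\begin{enumerate}
\item[(a)] If $N\rho^2\le\max\{\sqrt{2\ell}\,\|\Sigma\|_{\HS},\ 2\ell\|\Sigma\|\}$, then every test of \eqref{eq:test} has an error probability of at least $\delta$.
\item[(b)] Fix $\mu_0$ with $\sigma_0=|\Sigma^{1/2}\mu_0|>0$, and let $\mu_1=\mu_0+\sqrt{2\ell/N}\,\Sigma\mu_0/\sigma_0$. Every estimator of $|\mu|^2$ errs by at least $\sigma_0\sqrt{2\ell/N}$ with probability at least $\delta$, under $\mu_0$ or under $\mu_1$.
\end{enumerate}
\end{proposition}

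Here $\ell\ge\frac13\log(1/\delta)$. Together with Corollary~\ref{cor:test}, this shows that for $\delta\le1/8$ and $n\gtrsim\log(1/\delta)$, the minimax separation over all laws with covariance at most $\Sigma$ is \eqref{eq:gausstest}, up to universal constants.

\section{Discussions and extensions}

\subsection{What must be known}
The estimator adapts to $\sigma,\tau,\lambda$, but it uses the confidence level. The kernel $(z+z')/2$ recovers scalar mean estimation, where some such input is necessary, as is a restriction $n\gtrsim\log(1/\delta)$ \cite{DLLO16}. The test needs a scale bound in order to set its threshold. Without one, no nontrivial test of a mean exists \cite{BS56}.

\subsection{Quadratic forms and two-sample problems}
For a symmetric matrix $B$ and i.i.d.\ data, the kernel $\ip z{Bz'}$ estimates $\ip\mu{B\mu}$. In this case $\sigma=|\Sigma^{1/2}B\mu|$, and $\tau,\lambda$ are the two norms of $\Sigma^{1/2}B\Sigma^{1/2}$. Taking $Z_t=\Phi(X_t)-\Phi(Y_t)$ for a feature map $\Phi$ gives the squared maximum mean discrepancy between the laws of $X_t$ and $Y_t$. The feature map only has to be square-integrable, and the procedure accesses it only through inner products.

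\subsection{Limitations}
We have not optimized constants. The proof gives $C=1.2\times10^{10}$, so the theorem is a statement about rates and does not calibrate a practical test. Our optimality claim is minimax, and particular kernels or laws may allow smaller errors. For kernels of order three and higher, the natural target is Lata{\l}a's bound for Gaussian chaos \cite{Lat06}. It involves tensor norms that Lemma~\ref{lem:trim} does not control, and we leave that case open.

\section{Concluding remarks}

Second moments suffice for mean testing at the Gaussian rate, and more generally for estimating kernel means of order two with Hanson--Wright deviations. Both facts come from using a Catoni supermartingale once for each argument of the kernel. Natural next questions are the sharp constant in \eqref{eq:gausstest} under heavy tails, and whether the array $A$ can be avoided so that the running time is nearly linear in $n$.

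\appendix
\section{Omitted proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cat}]
Let $y_i=\ip u{m_i}+\ip u{\Gamma_iu}$, which is predictable. The $i$th factor is positive, and its conditional expectation is $(1+y_i)e^{-y_i}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
The case $s=0$ is trivial, so rescale to $ns^2=1$. Then \eqref{eq:hyp} reads
\[
\|\Gamma_i\|\le1/n,\qquad \Tr\Gamma_i\le k/n,\qquad |m_i|\le\sqrt k/n .
\]
Assume first that the space is $\R^D$.

\emph{Step 1: one inequality for all directions.} The mixture of $M_t(u)$ over $u\sim\mathcal N(0,I_D)$ is a nonnegative supermartingale starting at $1$. By Lemma~\ref{lem:ville}, its value at time $n$ is at most $e^k$ with probability at least $1-e^{-k}$. The rest of the argument is deterministic on this event.

Apply Lemma~\ref{lem:shift} to $F=\log M_n$. The averaged compensator is
\[
\sum_i\big(\ip v{m_i}+\ip v{\Gamma_iv}+\Tr\Gamma_i\big)\le\sqrt k|v|+|v|^2+k .
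\]
Hence, for every $v\in\R^D$,
\begin{equation}\label{eq:master}
\sum_{i=1}^n\E_\gamma\,\phi(\ip{v+\gamma}{V_i})\le k+\tfrac12|v|^2+\sqrt k|v|+|v|^2+k\le2|v|^2+3k .
\end{equation}

\emph{Step 2: the even part of $\phi$.} We have $\phi(y)+\phi(-y)=\log(1+y^2+y^4)\ge\log(1+y^2)$. So for $g\sim\mathcal N(0,1)$ and $q\ge0$,
\[
\E\phi(\sqrt q\,g)\ge\tfrac12\Pr[|g|\ge1]\log(1+q)\ge\tfrac1{10}\min\{q,1\}.
\]
Let $\mathcal B$ be the set of positive semidefinite matrices with trace at most $k$. For $B\in\mathcal B$, average \eqref{eq:master} over $v\sim\mathcal N(0,B)$. The variable $\ip{v+\gamma}{V_i}$ is then a centered Gaussian with variance $q_i(B)=|V_i|^2+\ip{V_i}{BV_i}$. We obtain
\[
\sum_i\min\{q_i(B),1\}\le50k\qquad\text{for all }B\in\mathcal B .
\]

\emph{Step 3: one set for all $B$.} The function $\sum_i[w_iq_i(B)+1-w_i]$ is affine in each of $w\in[0,1]^n$ and $B\in\mathcal B$, and both sets are convex and compact. Its minimum over $w$ is $\sum_i\min\{q_i(B),1\}$. By the minimax theorem, some $w$ satisfies
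\[
\sum_i(1-w_i)+\sum_iw_i|V_i|^2+k\Big\|\sum_iw_iV_i\otimes V_i\Big\|\le50k .
\]
Let $S=\{i:w_i\ge1/2\}$. Since $\one_S\le2w$ and $\one-\one_S\le2(\one-w)$,
\begin{equation}\label{eq:S}
\#S^c+\sum_{i\in S}|V_i|^2+k\Big\|\sum_{i\in S}V_i\otimes V_i\Big\|\le100k .
\end{equation}

\emph{Step 4: the sum over $S$.} We have $\phi(y)\ge y$ for $y\le1$, and $\phi(y)\ge\log3>1\ge y-y^2/4$ for $y\ge1$. Thus $\phi(y)\ge y-y^2/4$ for all $y$. Also $\phi\ge\log(3/4)>-0.29$. Use the first bound on $S$ and the second on $S^c$. For $|v|^2=k$, inequalities \eqref{eq:master} and \eqref{eq:S} give
\[
\sum_{i\in S}\ip v{V_i}\le5k+0.29\,\#S^c+\frac14\sum_{i\in S}\big(\ip v{V_i}^2+|V_i|^2\big)\le34k .
\]
Therefore $|\sum_{i\in S}V_i|\le34\sqrt k$. Together with \eqref{eq:S}, this yields
\[
\|L_S\|^2\le34^2+100\le36^2,\qquad \|L_S\|_{\HS}^2\le34^2+100k\le36^2k .
\]

\emph{Step 5: infinite dimension.} Let $\Pi_D$ project onto the first $D$ vectors of an orthonormal basis. The vectors $\Pi_DV_i$ satisfy \eqref{eq:hyp}, and both norms of $\Pi_DL_S$ increase to those of $L_S$. The events on which the conclusion holds for $\Pi_DV_i$ therefore decrease in $D$, so their intersection has probability at least $1-e^{-k}$. On this intersection, one of the finitely many sets $S$ works for infinitely many $D$, and hence in the limit.
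\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Write $G=A-\theta\one\one^\top$ and
\[
s=\frac{3n\Delta(n,k)}k=3\Big(\lambda+\frac\tau{\sqrt k}+\sigma\sqrt{\frac nk}\Big).
\]

\emph{Step 1: representing the rows.} We construct adapted vectors $V_1,\dots,V_n$ that satisfy \eqref{eq:hyp} and have the following property. For $j\in[n]$ and $\cF_n$-measurable $c\in\R^n$, the variable $Y=\sum_ic_iG_{ij}$ obeys
\begin{equation}\label{eq:rep}
\E[Y^2\mid\cF_{n+j-1}]+\frac nk\,\E[Y\mid\cF_{n+j-1}]^2\le\Big|\sum_ic_iV_i\Big|^2 .
\end{equation}

Under Assumption~\ref{ass:iid}, take
\[
V_i=\big(h(Z_i,\cdot)-\theta,\ \sqrt{n/k}\,h_1(Z_i)\big)\in L^2(P)\oplus\R .
\]
Then \eqref{eq:rep} is an equality, and $m_i=(h_1,0)$. For a unit vector $u=(u_1,u_0)$,
\[
\ip u{V_i-m_i}=\ip{u_1}{h_2(Z_i,\cdot)}+h_1(Z_i)\Big(\int u_1\,dP+u_0\sqrt{n/k}\Big).
\]

Under Assumption~\ref{ass:mart}, take
\[
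V_i=\big(\Sigma^{1/2}Z_i,\ \sqrt{1+n/k}\,\ip{Z_i-\mu}\mu\big).
\]
Here $Y=\ip{\sum_ic_iZ_i}{Z_{n+j}-\mu}+\sum_ic_i\ip{Z_i-\mu}\mu$. The second term is the conditional mean of $Y$. The first has conditional variance at most $|\Sigma^{1/2}\sum_ic_iZ_i|^2$, so \eqref{eq:rep} holds. Moreover $m_i=(\Sigma^{1/2}\mu,0)$, and
\[
\ip u{V_i-m_i}=\big\langle\Sigma^{1/2}u_1+u_0\sqrt{1+n/k}\,\mu,\ Z_i-\mu\big\rangle .
\]

In both cases $|m_i|=\sigma$, and the conditional standard deviation of $\ip u{V_i}$ is at most $\lambda+\sigma\sqrt{1+n/k}$. Using $k\le n$,
\[
\|\Gamma_i\|\le2\lambda^2+5\sigma^2n/k,\qquad
\Tr\Gamma_i\le\tau^2+(2+n/k)\sigma^2\le\tau^2+3\sigma^2n/k .
\]
These bounds imply \eqref{eq:hyp}.

\emph{Step 2: trimming the rows.} By Lemma~\ref{lem:trim}, with probability at least $1-e^{-k}$ there is a set $S$ omitting at most $100k$ indices and satisfying \eqref{eq:concl}. Choose the first such set in a fixed ordering, and take $S=\varnothing$ if there is none. Then $S$ is $\cF_n$-measurable, and \eqref{eq:concl} holds in every case.

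\emph{Step 3: trimming the columns.} Define $W_j\in\R\times\R^n$ by
\[
\ip{(a,x)}{W_j}=\sum_{i\in S}\Big(\frac a{\sqrt k}+x_i\Big)G_{ij}.
\]
These vectors are adapted to $\{\cF_{n+j}\}_j$. Let $m'_j$ and $\Gamma'_j$ be their conditional first and second moments. By \eqref{eq:rep}, for all $\xi$,
\[
\ip\xi{\Gamma'_j\xi}+\frac nk\ip\xi{m'_j}^2\le|L_S\xi|^2 .
\]
Taking suprema over unit vectors, and summing over an orthonormal basis, gives
\[
\|\Gamma'_j\|\le\|L_S\|^2,\qquad |m'_j|^2\le\frac kn\|L_S\|^2,\qquad \Tr\Gamma'_j\le\|L_S\|_{\HS}^2 .
\]
By \eqref{eq:concl}, the $W_j$ satisfy \eqref{eq:hyp} with $s'=36s\sqrt n$. Apply Lemma~\ref{lem:trim} again. With probability at least $1-e^{-k}$, there is a set $T$ omitting at most $100k$ indices such that the operator
\[
L'_T(a',x')=\sum_{j\in T}\Big(\frac{a'}{\sqrt k}+x'_j\Big)W_j
\]
has norm at most $36s'\sqrt n=1296ns=\Lambda$.

\emph{Step 4: conclusion.} Work on the intersection of the two events. Let $c$ vanish outside $S$, let $a_0$ attain the minimum defining $|c|_k$, and put $\xi=(\sqrt k\,a_0,\ c-a_0\one)$. Then $|\xi|=|c|_k$. Define $\xi'$ in the same way from a vector $c'$ vanishing outside $T$. We have $c^\top Gc'=\ip\xi{L'_T\xi'}$, whose absolute value is at most $\Lambda|c|_k|c'|_k$.
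\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
Let $e_0=(1,0)\in\R\times\R^n$. The choice of $t$ gives $e_0^\top Qe_0=0$. So if $\nu>0$, the vectors $x$ and $x'$ are not both zero. If $w_i=0$, the corresponding row of $Q$ vanishes and $x_i=0$; the same holds for $w'$. Thus $0<\eta<\infty$, and each update sets a positive weight to zero. A recorded iterate has at most $32b$ zero weights, which bounds the number of iterations.

Now let $S,T$ be sets witnessing regularity, and fix a recorded iterate.

\emph{Step 1: restricting to $S\times T$.} For any unit vector $\xi=(a,x)$, define
\[
c=\one_S\circ E_w\xi,\qquad R\xi=\big(0,\ \one_{S^c}\circ(a\sqrt w/\sqrt K+x)\big).
\]
Then
\begin{equation}\label{eq:R}
c=E_w(\xi-R\xi),\qquad |R\xi|\le0.01+|\one_{S^c}\circ x|,
\end{equation}
because $\sqrt{b/K}=0.01$. The vector $\one-\one_S\circ w$ has entries in $[0,1]$ that sum to at most $33b$. Using the constant $a/\sqrt K$ in the definition of $|c|_k$, we get
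\[
|c|_k^2\le\frac{ka^2}K+\Big(|a|\sqrt{\frac{33b}K}+|x|\Big)^2\le2 .
\]
Since $n\ge K$, we also have
\begin{equation}\label{eq:sum}
|\one^\top c|\le\frac{|a|n}{\sqrt K}+\sqrt n\,|x|\le n\sqrt{2/K}.
\end{equation}
Define $c'$ and $R'\xi'$ in the same way from $T$, $w'$ and a unit vector $\xi'$. By \eqref{eq:R} and regularity,
\begin{equation}\label{eq:block}
\Big|(\xi-R\xi)^\top Q(\xi'-R'\xi')+(t-\theta)(\one^\top c)(\one^\top c')\Big|
=\big|c^\top(A-\theta\one\one^\top)c'\big|\le2\Lambda .
\end{equation}

\emph{Step 2: small $\nu$ implies accuracy.} Take $\xi=\xi'=e_0$ in \eqref{eq:block}. Since $e_0^\top Qe_0=0$, the first term has absolute value at most $0.03\nu$. Both $\one^\top c$ and $\one^\top c'$ are at least $(n-33b)/\sqrt K\ge0.99n/\sqrt K$. Hence
\begin{equation}\label{eq:acc}
\frac{n^2}K|t-\theta|\le2.1\Lambda+0.04\nu .
\end{equation}
Substituting \eqref{eq:sum} and \eqref{eq:acc} into \eqref{eq:block} shows that, for all unit $\xi,\xi'$,
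\begin{equation}\label{eq:upper}
\big|(\xi-R\xi)^\top Q(\xi'-R'\xi')\big|\le6.2\Lambda+0.08\nu .
\end{equation}

\emph{Step 3: large $\nu$ implies progress.} Let $\xi,\xi'$ be the singular vectors used by the procedure, and set
\[
p=|\one_{S^c}\circ x|^2+|\one_{T^c}\circ x'|^2 .
\]
Suppose $p\le1/8$. By \eqref{eq:R}, $|R\xi|+|R'\xi'|\le0.02+\sqrt{2p}\le0.52$, and so $|R\xi|\,|R'\xi'|\le0.07$. The singular vector equations give
\[
(\xi-R\xi)^\top Q(\xi'-R'\xi')\ge\nu\big(1-|R\xi|-|R'\xi'|-|R\xi|\,|R'\xi'|\big)\ge0.41\nu .
\]
With \eqref{eq:upper}, this forces $\nu\le19\Lambda$. Thus $\nu>19\Lambda$ implies $p>1/8$. In that case the update removes total weight at most $2\eta$, of which more than $\eta/8$ comes from rows outside $S$ and columns outside $T$.

\emph{Step 4: conclusion.} Those rows and columns carry total initial weight at most $2b$. If every recorded $\nu$ exceeded $19\Lambda$, the deficit after each update would be at most $16\cdot2b=32b$, and the procedure would never stop. Hence the smallest recorded $\nu$ is at most $19\Lambda$. For that iterate, \eqref{eq:acc} gives $|\hth-\theta|\le3K\Lambda/n^2$.
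\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Proposition~\ref{prop:regular} for the uncorrupted sample. Replacing $k$ observations affects at most $k$ rows and $k$ columns. Remove them from $S$ and $T$. The observed array is then $(101k,\Lambda)$-regular about $\theta$. Since $K=1.01\times10^6k$, Proposition~\ref{prop:filter} gives
\[
|\hth-\theta|\le\frac{3K}{n^2}\cdot\frac{3888\,n^2\Delta(n,k)}k\le1.2\times10^{10}\,\Delta(n,k).
\]
With this value of $C$, the condition $n\ge Ck$ also ensures $n\ge K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Write $r^2=r^2(n,k)$. The event of Theorem~\ref{thm:main} has probability at least $1-\delta$. On it, $\hth\le Cr^2$ if $\mu=0$. In general $\sigma\le\sqrt\lambda\,|\mu|$, so
\[
C\sigma\sqrt{k/n}\le\tfrac12|\mu|^2+\tfrac12C^2r^2 .
\]
On the same event, therefore, $\hth\ge\frac12|\mu|^2-(\frac12C^2+C)r^2$. This exceeds $Cr^2$ when $|\mu|^2>(C^2+4C)r^2$.
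\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
We have $\sum_j2e^{-k_j}\le\frac\alpha2\sum_j(j+1)^{-2}<\alpha$. So with probability at least $1-\alpha$, the bound of Theorem~\ref{thm:main} holds for all active $j$ at once. For $2^{j+1}\le t<2^{j+2}$, we have $n_j>t/4$, and $k_j$ is at most a universal multiple of $\ell_t$. In particular, $j$ is active once $t\ge C'\ell_t$. This proves (a). Part (b) follows by applying the argument of Corollary~\ref{cor:test} in each active epoch.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By the Bretagnolle--Huber inequality \cite{BH79}, the two error probabilities of any test between $P_0$ and $P_1$ sum to at least $\frac12e^{-\mathrm{KL}(P_1\|P_0)}$. If the divergence is at most $\ell$, one of them is therefore at least $\delta$.

For (a), work in an eigenbasis of $\Sigma$ with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $P_0$ be the law of the sample under $\mu=0$. A shift of squared length $2\ell\lambda_1/N$ along the first axis has divergence $\ell$. This gives the operator norm term.

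For the other term, put $s_j=\sqrt{2\ell}\,\lambda_j/\|\Sigma\|_{\HS}$, and draw $\mu_j=\pm\sqrt{\lambda_js_j/N}$ with independent uniform signs. Every such $\mu$ satisfies $N|\mu|^2=\sqrt{2\ell}\,\|\Sigma\|_{\HS}$. The resulting mixture $P_1$ obeys
\[
\mathrm{KL}(P_1\|P_0)\le\log\int\Big(\frac{dP_1}{dP_0}\Big)^2dP_0=\sum_j\log\cosh s_j\le\frac12\sum_js_j^2=\ell .
\]
The worst type~II error over the alternative is at least the error under the mixture, which proves (a).

For (b), the divergence between the samples under $\mu_1$ and $\mu_0$ equals $\ell$, while
\[
|\mu_1|^2-|\mu_0|^2\ge2\ip{\mu_0}{\mu_1-\mu_0}=2\sigma_0\sqrt{2\ell/N}.
\]
Apply the testing bound to the test that selects whichever of these two values is closer to the estimate.
\end{proof}

\end{document}
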